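\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\CFD}{\widehat{CFD}}
\newcommand{\CFA}{\widehat{CFA}}
\newcommand{\CFDA}{\widehat{CFDA}}
\newcommand{\AZ}{\mathbf{AZ}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Inv}{\mathbf{Inv}}
\newcommand{\Mor}{\mathbf{Mor}}
\newcommand{\Spinc}{\mathbf{Spin}^c}
\newcommand{\s}{\mathfrak{s}}

\title{Involutive local equivalence and bordered modules via zero-surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
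\subjclass[2020]{Primary 57K18; Secondary 57K31, 57R58}
\keywords{Involutive Heegaard Floer homology, bordered Floer homology, Dehn surgery}

\begin{document}

\begin{abstract}
Kang proved that the involutive knot Floer complex of $K_1\sharp -K_2$ over $\F[U,V]/(UV)$ is locally trivial exactly when the involutive bordered modules of the exteriors of $K_1$ and $K_2$ are locally equivalent. We give a short proof, which identifies both conditions with one condition on the hat-flavored Floer homology of zero-surgery. On the knot side, the ordinary exact triangle and the blow-up formula reduce the problem to the identity $(t+t^{-1})^{2^k}=t^{2^k}+t^{-2^k}$ over $\F$. On the bordered side, we evaluate morphisms on a single class. Kang's theorem on satellites follows in a few lines.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Heegaard Floer homology of a closed oriented 3-manifold carries an involution $\iota$, which comes from exchanging the two handlebodies of a Heegaard splitting. Hendricks and Manolescu \cite{HM} built involutive Heegaard Floer homology from this symmetry, and defined its analogue $\iota_K$ on the knot Floer complex of a knot $K\subset S^3$. We work with the version $CFK_\Rr(S^3,K)$ of that complex over $\Rr=\F[U,V]/(UV)$. Up to the relation called $\iota_K$-local equivalence, the pair $(CFK_\Rr(S^3,K),\iota_K)$ is a concordance invariant \cite{ZemSum}.

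Bordered Floer homology \cite{LOT} attaches a second object to $K$, the type-D module $\CFD(X)$ of its 0-framed exterior $X$. In this setting Hendricks and Lipshitz \cite{HL} realized conjugation as a homotopy equivalence
\[
\CFDA(\AZ)\boxtimes\CFD(X)\longrightarrow\CFD(X),
\]
where $\AZ$ is the Auroux--Zarev piece. The construction involves a choice of Heegaard moves. Following \cite{Kang}, we write $\Inv_D(X)$ for the set of maps which arise.

Kang compared the two symmetries. Let $K_1,K_2\subset S^3$ be oriented knots with 0-framed exteriors $X_1,X_2$, let $\iota_i\in\Inv_D(X_i)$, and let $T_\infty$ be the $\infty$-framed solid torus, so that $T_\infty\cup X_i=S^3$. Call a type-D morphism $g:\CFD(X_1)\to\CFD(X_2)$ \emph{$\iota$-local} if
\begin{itemize}
\item $g\circ\iota_1\sim\iota_2\circ(\id_{\CFDA(\AZ)}\boxtimes g)$, and
\item $\id_{\CFA(T_\infty)}\boxtimes g:\CF(S^3)\to\CF(S^3)$ is a homotopy equivalence.
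\end{itemize}
No grading condition is imposed on $g$. Our aim is a short proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{Kang}}]\label{thm:main}
Fix any $\iota_1\in\Inv_D(X_1)$ and $\iota_2\in\Inv_D(X_2)$. The following are equivalent.
\begin{enumerate}
\item $(CFK_\Rr(S^3,K_1\sharp-K_2),\iota_{K_1\sharp-K_2})$ is $\iota_K$-locally equivalent to the trivial complex.
\item There are $\iota$-local morphisms $\CFD(X_1)\to\CFD(X_2)$ and $\CFD(X_2)\to\CFD(X_1)$.
\end{enumerate}
In particular, if \textup{(2)} holds for some choice of $\iota_1,\iota_2$, then it holds for every choice.
\end{thm}

The same lemmas give Kang's application to satellites.

\begin{thm}[{\cite[Theorem 1.2]{Kang}}]\label{thm:sat}
If $K_1,K_2$ satisfy condition \textup{(1)}, then so do $P(K_1),P(K_2)$ for every pattern $P\subset S^1\times D^2$.
\end{thm}

In \cite{Kang}, the two implications of Theorem~\ref{thm:main} have unrelated proofs. The proof of (1)$\Rightarrow$(2) produces an invariant class on the zero-surgery. It uses the involutive mapping cone formula \cite{HHSZ1}, a computation of cobordism maps in that formula \cite{HHSZ2}, and a description of composition of morphisms by a pair-of-pants cobordism (see \cite{LOTmor,Cohen}). The proof of (2)$\Rightarrow$(1) develops involutive knot Floer homology with a free basepoint, together with involutions for a triply-pointed bordered diagram and for bimodules. Guth and Kang \cite{GK1} later proved finer statements about equivariant maps and splittings, again using the free basepoint. In \cite{GK2} they compared endomorphisms on the two sides by means of hypercubes and telescopes of large surgeries.

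We keep Kang's idea of passing through an invariant class on the zero-surgery \cite[Lemma 4.3]{Kang}, but need none of the tools just listed. For $J=K_2\sharp-K_1$, we show that each of the following exists if and only if the others do:
\begin{itemize}
\item an $\iota_K$-local map $\Rr\to CFK_\Rr(S^3,J)$;
\item an $\iota$-invariant class in $\HF(S^3_0(J))$ with nonzero image under the 2-handle map to $\HF(S^3)$;
\item an $\iota$-local morphism $\CFD(X_1)\to\CFD(X_2)$.
\end{itemize}
This is a one-sided refinement of Theorem~\ref{thm:main}, and its proof takes place in homology. To compare the first two items, we move between zero-surgery and large surgery one framing at a time, recording the maps to $\HF(S^3)$ in a Laurent polynomial. This refines the standard observation that consecutive cobordisms in the exact triangle compose to a blow-up. To compare the last two, we evaluate morphisms on the class of the 4-manifold $X_1\times I$. This is the usual duality argument of topological field theory, and is close in spirit to \cite{Cohen}. Type-D morphisms were previously constructed from handle attachments by Guth \cite{Guth}. The explicit formula of \cite[Theorem 1.3]{Kang} is a separate result, which we do not reprove.

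\subsection*{Organization}
Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:surgery} relates the knot Floer complex to the zero-surgery. Section~\ref{sec:bordered} does the same for bordered modules, and proves Theorems~\ref{thm:main} and~\ref{thm:sat}.

\section{Heegaard Floer homology and its involutions}\label{sec:background}

All Floer groups have coefficients in $\F$, and we identify $\HF(S^3)$ with $\F$. A homology class is \emph{invariant} if it is fixed by the relevant involution. Heegaard diagrams and moves are embedded in the given manifold, as in \cite{JTZ}. The reverse of the mirror of $J$ is denoted by $-J$.

\subsection{Cobordism maps and the exact triangle}

A connected cobordism $W$ from $Y$ to $Y'$ induces maps $F_{W,\s}:\HF(Y)\to\HF(Y')$ for $\s\in\Spinc(W)$. Only finitely many are nonzero, and we write $F_W$ for their sum. The maps depend on an arc joining the basepoints \cite{ZemGraph}, which we suppress. The arc is immaterial if $W$ is simply connected, and a product cobordism induces an isomorphism for every arc. We use the following properties \cite[Sections 3 and 7]{OSfour}.

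\begin{itemize}
\item[(C1)] \emph{Composition.} $F_{W',\s'}\circ F_{W,\s}$ is the sum of the maps $F_{W\cup W',\mathfrak t}$ over all $\mathfrak t$ restricting to $\s$ and $\s'$.
\item[(C2)] \emph{Conjugation.} $\iota\circ F_{W,\s}=F_{W,\bar\s}\circ\iota$. In particular, $F_W$ commutes with $\iota$.
\item[(C3)] \emph{Blow-up.} Let $E$ be the exceptional class of $W\sharp\overline{\mathbb{CP}}{}^2$. The map induced by a $\Spinc$ structure $\s$ on this manifold is $F_{W,\s|_W}$ if $\langle c_1(\s),E\rangle=\pm1$, and is zero otherwise.
\item[(C4)] \emph{Degree.} Between rational homology spheres, $F_{W,\s}$ has degree $\frac14(c_1(\s)^2-2\chi(W)-3\sigma(W))$.
\end{itemize}

Intersection signs give $\HF(Y)$ a $\mathbb Z/2$-grading, up to an overall shift. It is preserved by $\iota$, and each $F_W$ is homogeneous for it. The Euler characteristic is $0$ if $b_1(Y)>0$. If $b_1(Y)=0$, we fix the shift so that every $\Spinc$ summand has Euler characteristic $1$; see \cite[Sections 5 and 10.4]{OSprop}.

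Given a knot $J\subset S^3$ and $n\geq0$, put $Y_n=S^3_n(J)$. Attaching a 2-handle to $Y_n$ along a meridian of $J$, with framing $0$ or $-1$ respectively, gives simply connected cobordisms
\[
W_n:Y_n\to S^3,\qquad Z_n:Y_n\to Y_{n+1}.
\]
The group $H_2(W_n)\cong\mathbb Z$ has a generator $S_n$ of square $-n$. Write $f_n=F_{Z_n}$. The surgery exact triangle (\cite[Section 9]{OSprop}, \cite[Theorem 4.5]{OSbranched}) is
\begin{equation}\label{eq:triangle}
\cdots\longrightarrow\F\longrightarrow\HF(Y_n)\xrightarrow{\ f_n\ }\HF(Y_{n+1})\xrightarrow{F_{W_{n+1}}}\F\longrightarrow\cdots .
\end{equation}

\subsection{Involutive knot Floer homology and large surgery}

An \emph{$\iota_K$-local map} is an $\Rr$-linear chain map which preserves the bigrading, commutes with the involutions up to skew-linear homotopy, and becomes a quasi-isomorphism when either $U$ or $V$ is inverted. Two complexes are \emph{$\iota_K$-locally equivalent} if such maps exist both ways. The trivial complex is $\Rr$, with the involution exchanging $U$ and $V$.

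Let $\widehat A_0(J)$ be the part of $CFK_\Rr(S^3,J)$ in Alexander grading zero. The map $\iota_J$ acts on it, preserving the Maslov grading. The specializations $(U,V)=(0,1)$ and $(U,V)=(1,0)$ give Maslov grading-preserving maps
\[
v,h:H_*(\widehat A_0(J))\to\HF(S^3)=\F .
\]
Since $\iota_J$ exchanges the two specializations, $h=v\circ\iota_J$.

\begin{defn}
A \emph{local class} for $J$ is an invariant class $a\in H_*(\widehat A_0(J))$ with $v(a)=1$.
\end{defn}

The component of a local class in Maslov grading zero is again a local class.

\begin{lem}\label{lem:local}
The pair $(CFK_\Rr(S^3,J),\iota_J)$ is $\iota_K$-locally equivalent to the trivial complex if and only if both $J$ and $-J$ have local classes.
\end{lem}
\begin{proof}
A bigrading-preserving chain map $\Rr\to CFK_\Rr(S^3,J)$ is the same as a cycle $a\in\widehat A_0(J)$ of Maslov grading zero. The map is $\iota_K$-local exactly when $[a]$ is invariant and $v[a]=h[a]=1$. As $h=v\circ\iota_J$, such a map exists if and only if $J$ has a local class.

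The complex of $-J$ is $\iota_K$-locally equivalent to the dual of the complex of $J$. Indeed, already over $\F[U,V]$, passing to local equivalence classes is a homomorphism on the concordance group, and inverses are given by duals \cite[Section 1 and Lemma 2.18]{ZemSum}. By dualizing, an $\iota_K$-local map $CFK_\Rr(S^3,J)\to\Rr$ exists if and only if $-J$ has a local class.
\end{proof}

The two $\Spinc$ structures on $W_p$ with $\langle c_1,S_p\rangle=\pm p$ restrict to the same self-conjugate $\Spinc$ structure $[0]$ on $Y_p$.

\begin{thm}[Large surgery formula]\label{thm:large}
For all sufficiently large $p$ there is a relatively graded isomorphism $\Gamma:\HF(Y_p,[0])\to H_*(\widehat A_0(J))$ such that $\Gamma\circ\iota=\iota_J\circ\Gamma$, and such that $v\circ\Gamma=F_{W_p,\s}$ for one of the two $\s$ with $\langle c_1(\s),S_p\rangle=\pm p$.
\end{thm}

The map $\Gamma$ and its relation to $v$ come from \cite[Theorem 2.3]{OSint}. Its equivariance is established in the proof of \cite[Theorem 1.5]{HM}. These references use $U$-equivariant maps and homotopies of plus-flavored complexes, and the statement above is their restriction to the kernel of $U$.

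\subsection{Pairing theorems in bordered Floer homology}

Let $M$ and $N$ be bordered manifolds glued along a torus, so that $\CF(M\cup N)\simeq\CFA(M)\boxtimes\CFD(N)$ by \cite[Theorem 1.3]{LOT}. We use admissible diagrams on the type-A side. By a morphism we mean a cycle in the morphism complex. For a morphism $g:\CFD(N)\to\CFD(N')$, write
\[
g_M:\HF(M\cup N)\to\HF(M\cup N')
\]
for the map induced by $\id\boxtimes g$. Up to homotopy, $\boxtimes$ is a bifunctor \cite[Section 2.3]{LOTbimod}. In particular, $\phi\boxtimes\id$ and $\id\boxtimes g$ commute on homology for every type-A morphism $\phi$. We need four further facts.

\begin{itemize}
\item[(B1)] \emph{Involutions} \cite[Theorem 5.1]{HL}. There is a type-A morphism $\kappa:\CFA(M)\to\CFA(M)\boxtimes\CFDA(\AZ)$ such that, for every $N$ and every $\iota_N\in\Inv_D(N)$, the map $(\id\boxtimes\iota_N)\circ(\kappa\boxtimes\id)$ induces $\iota$ on $\HF(M\cup N)$. The morphism $\kappa$ inserts $\CFDA(\overline{\AZ})\boxtimes\CFDA(\AZ)$, which is equivalent to the identity bimodule, and then applies a type-A involution of $M$.

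\item[(B2)] \emph{Morphism spaces} \cite[Theorem 1]{LOTmor}. The spaces $H_*\Mor(\CFD(N),\CFD(N'))$ and $\HF(-N\cup N')$ have the same finite dimension.

\item[(B3)] \emph{Connected sums.} For closed $Y$ and $Y'$, we have $\CFD(N\sharp Y)=\CFD(N)\otimes\CF(Y)$ and $\CF(Y'\sharp Y)=\CF(Y')\otimes\CF(Y)$. These identifications respect pairing, and handles attached to the summand $Y'$ act on the first factor only. This is the usual K\"unneth formula: when diagrams are summed in their basepoint regions, no domain crosses the neck.

\item[(B4)] \emph{Handle attachments.} Suppose that $N'$ is obtained by surgery on a framed knot or a nonseparating sphere in the interior of $N$. Then there is a morphism $\psi:\CFD(N)\to\CFD(N')$ such that, for every $M$, the map $\psi_M$ is the corresponding 2-handle or 3-handle map. The same holds with types A and D exchanged.
\end{itemize}

For a framed knot, (B4) is the pairing theorem for triangles \cite[Proposition 5.35]{LOTtri}, applied to a triple diagram subordinate to the knot. For a sphere, we have $N=N'\sharp(S^1\times S^2)$, and by (B3) we may take $\psi$ to be the coefficient of the bottom generator of $\CF(S^1\times S^2)$. The Heegaard moves needed to reach such diagrams commute with pairing by \cite[Lemma 5.5]{HL}.

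\section{Involutive knot Floer homology and the zero-surgery}\label{sec:surgery}

Fix a knot $J$. We collect the maps induced by $W_n$ into a single linear map
\[
G_n:\HF(Y_n)\to\F[t,t^{-1}],\qquad
G_n(y)=\sum_{\s\in\Spinc(W_n)}F_{W_n,\s}(y)\,t^{\langle c_1(\s),S_n\rangle}.
\]
Setting $t=1$ recovers $F_{W_n}$. By (C2), if $y$ is invariant, then $G_n(y)$ is symmetric under $t\mapsto t^{-1}$.

\begin{lem}\label{lem:blowup}
With suitable signs for the generators $S_n$, we have $G_{n+1}\circ f_n=(t+t^{-1})\,G_n$ for all $n\geq0$.
\end{lem}
\begin{proof}
The cobordism $Z_n\cup W_{n+1}$ is obtained by attaching 2-handles to $Y_n$ along two parallel meridians $\mu_1,\mu_2$ of $J$, with framings $-1$ and $0$. Sliding $\mu_1$ over $\mu_2$ turns it into a split $(-1)$-framed unknot. Hence
\[
Z_n\cup W_{n+1}\cong W_n\sharp\overline{\mathbb{CP}}{}^2 .
\]
The second homology of this cobordism embeds in that of the 4-manifold with Kirby diagram $J\cup\mu_1\cup\mu_2$, where
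\[
S_n=[J]-n[\mu_2],\qquad E=[\mu_1]-[\mu_2],\qquad S_{n+1}=[J]+[\mu_1]-(n+1)[\mu_2].
\]
Thus $S_{n+1}=S_n+E$. By (C1) and (C3),
\[
G_{n+1}(f_n(y))=\sum_{\s\in\Spinc(W_n)}\ \sum_{\epsilon=\pm1}F_{W_n,\s}(y)\,t^{\langle c_1(\s),S_n\rangle+\epsilon}=(t+t^{-1})\,G_n(y).\qedhere
\]
\end{proof}

Fix the shift of the $\mathbb Z/2$-grading on $\HF(Y_0)$ so that $f_0$ preserves parity.

\begin{lem}\label{lem:parity}
For every $n\geq0$, the map $f_n$ preserves parity and is injective on even classes.
\end{lem}
\begin{proof}
By \eqref{eq:triangle}, $\dim\ker f_n+\dim\operatorname{coker}f_n=1$. Also $\chi(\HF(Y_n))=n$. If $f_n$ reversed parity for some $n\geq1$, we would get $n+1=-n\pm1$, which is false. If $f_n$ killed a nonzero even class, it would be onto with kernel spanned by that class, and we would get $n+1=n-1$.
\end{proof}

\begin{prop}\label{prop:zero}
The knot $J$ has a local class if and only if there is an invariant class $x\in\HF(Y_0)$ with $F_{W_0}(x)=1$.
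\end{prop}
\begin{proof}
Throughout, $p$ is a power of $2$ large enough for Theorem~\ref{thm:large}. Thus
\[
(t+t^{-1})^p=t^p+t^{-p}.
\]

Suppose that $x$ is given. The polynomial $G_0(x)$ is symmetric and has value $1$ at $t=1$, so its constant term is $1$. Take $p$ larger than its degree. The class $y=f_{p-1}\circ\cdots\circ f_0(x)$ is invariant by (C2), and Lemma~\ref{lem:blowup} gives
\[
G_p(y)=(t^p+t^{-p})\,G_0(x).
\]
So the coefficients of $t^p$ and $t^{-p}$ in $G_p(y)$ are both $1$. They depend only on the component $y'$ of $y$ in $\HF(Y_p,[0])$, which is also invariant. By Theorem~\ref{thm:large}, $\Gamma(y')$ is a local class.

Conversely, let $a$ be a local class, which we may take in Maslov grading zero. For $n=p,p-1,\dots,0$ we construct even invariant classes $y_n\in\HF(Y_n)$ such that
\begin{equation}\label{eq:descent}
G_n(y_n)=(t+t^{-1})^n .
\end{equation}
Then $x=y_0$ is the class we want.

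Start with the homogeneous invariant class $y_p=\Gamma^{-1}(a)$. The complex $\widehat A_0(J)$ has one generator for each generator of $\CF(S^3)$ in the same diagram, of the same Maslov parity. Its Euler characteristic is therefore $1$, as is that of $\HF(Y_p,[0])$. Hence $\Gamma$ preserves parity and $y_p$ is even. Since $v(a)=1$, the symmetric polynomial $G_p(y_p)$ contains $t^p$ and $t^{-p}$. By (C4), the coefficient of $t^c$ in $G_p$ is a map of degree $\frac14(1-c^2/p)$. As $\HF(S^3)$ lies in a single degree, only one value of $c^2$ can occur in $G_p(y_p)$. So $G_p(y_p)=t^p+t^{-p}$, which is \eqref{eq:descent}.

Now suppose that $y_{n+1}$ has been constructed, where $n\geq0$. Setting $t=1$ in \eqref{eq:descent} gives $F_{W_{n+1}}(y_{n+1})=0$. By \eqref{eq:triangle} and Lemma~\ref{lem:parity}, there is a unique even class $y_n$ with $f_n(y_n)=y_{n+1}$. The class $\iota(y_n)$ is also an even preimage of $y_{n+1}$, so $y_n$ is invariant. Finally, Lemma~\ref{lem:blowup} gives $(t+t^{-1})G_n(y_n)=(t+t^{-1})^{n+1}$, and we cancel $t+t^{-1}$ in the domain $\F[t,t^{-1}]$.
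\end{proof}

\section{Involutive bordered Floer homology and the zero-surgery}\label{sec:bordered}

Fix $K_i$, $X_i$ and $\iota_i$ as in Theorem~\ref{thm:main}, and abbreviate $D_i=\CFD(X_i)$. For a morphism $g:D_1\to D_2$, put
\[
\bar g=\iota_2\circ(\id_{\CFDA(\AZ)}\boxtimes g)\circ\iota_1^{-1},\qquad
\lambda(g)=g_{T_\infty}(1)\in\F,
\]
where $\iota_1^{-1}$ is a homotopy inverse. Then $g$ is $\iota$-local exactly when $\bar g\sim g$ and $\lambda(g)=1$.

\begin{lem}\label{lem:natural}
Let $M$ be a bordered manifold with torus boundary, and let $g:D_1\to D_2$ be a morphism.
\begin{enumerate}
\item We have $\iota\circ g_M=\bar g_M\circ\iota$.
\item Suppose that surgery on a framed knot in $M$ yields $T_\infty$, and let $w_i:\HF(M\cup X_i)\to\F$ be the resulting 2-handle maps. Then $w_2\circ g_M=\lambda(g)\,w_1$.
\end{enumerate}
\end{lem}
\begin{proof}
By (B1) and bifunctoriality, the following equalities hold on homology:
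\begin{align*}
\iota\circ g_M&=(\id\boxtimes\iota_2)(\kappa\boxtimes\id)(\id\boxtimes g)
=(\id\boxtimes\iota_2)(\id\boxtimes\id\boxtimes g)(\kappa\boxtimes\id)\\
&=(\id\boxtimes\bar g)(\id\boxtimes\iota_1)(\kappa\boxtimes\id)=\bar g_M\circ\iota .
\end{align*}
For (2), (B4) provides one morphism $\phi:\CFA(M)\to\CFA(T_\infty)$ such that $\phi\boxtimes\id_{D_i}$ induces $w_i$ for both $i$. Hence $w_2\circ g_M=g_{T_\infty}\circ w_1$.
\end{proof}

We apply this to $M=-X_1$. Push a meridian of $K_1$ from the boundary torus into $M$, and give it the framing induced by that torus. Surgery on it compresses the parallel torus on both sides, so the result is $T_\infty\sharp S^3=T_\infty$. Under the standard identification
\[
-X_1\cup X_i=S^3_0(K_i\sharp-K_1),
\]
this framed knot is a 0-framed meridian of $K_i\sharp-K_1$. Therefore $w_i$ is the map $F_{W_0}$ for the knot $K_i\sharp-K_1$.

Write $\Delta=-X_1\cup X_1$ and $Y=-X_1\cup X_2$. The double $\Delta$ bounds $X_1\times I$. Removing a ball from $X_1\times I$ gives a cobordism from $S^3$ to $\Delta$, and we let $e\in\HF(\Delta)$ be the image of $1$ under its cobordism map.

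\begin{lem}\label{lem:unit}
The class $e$ is invariant, and $w_1(e)=1$.
\end{lem}
\begin{proof}
Invariance follows from (C2). Attaching a 3-dimensional 2-handle to $X_1$ along a meridian gives $B^3$. The product of this handle with $I$ is the 2-handle defining $w_1$. By (C1), $w_1(e)$ is the class defined by $B^3\times I=B^4$, which is $1$.
\end{proof}

\begin{lem}\label{lem:eval}
The evaluation map
\[
\Theta:H_*\Mor(D_1,D_2)\to\HF(Y),\qquad\Theta[g]=g_{-X_1}(e),
\]
is an isomorphism.
\end{lem}
\begin{proof}
By (B2), it is enough to show that $\Theta$ is onto. Let $x$ be a cycle in $\CF(Y)$. By (B3), the rule $d\mapsto d\otimes x$ defines a morphism $j:D_1\to\CFD(X_1\sharp Y)$, and
\[
j_{-X_1}(e)=e\otimes[x]=F_Q[x],
\]
where the cobordism $Q:Y\to\Delta\sharp Y$ is the boundary connected sum of $Y\times I$ and $X_1\times I$.

Let $X\subset X_1$ be the complement of a thin open collar. There is a copy of $X$ in the half $X_1$ of $\Delta$, and a copy of $-X$ in the half $-X_1$ of $Y$. We form the connected sum along the two copies of one ball $B\subset X$. Then $Q$ consists of $Y\times I$ and $X_1\times I$, joined by a tube $B\times I$. Enlarge this tube to $X\times I$, glued along the two copies of $X$, to obtain
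\[
Q'=(Y\times I)\cup(X\times I)\cup(X_1\times I).
\]
The last two pieces together form a collar attached along $-X\subset Y\times\{1\}$. So $Q'$ is diffeomorphic to $Y\times I$, and $F_{Q'}$ is an isomorphism. It does not depend on $x$.

On the other hand, $X$ is built from $B$ by attaching 1-handles and 2-handles. Taking products with $I$, we see that $Q'$ is built from $Q$ by attaching 2-handles and 3-handles along the interior of $X_1\sharp Y$. The corresponding surgeries remove what is left of the two copies of $X$, and join the two exposed tori by $\partial X\times I$. They thus turn the bordered manifold $X_1\sharp Y$ into $X_2$ with a collar attached. The result is connected, so the surgered spheres are nonseparating.

By (B4) and (C1), these handles give a morphism $\psi:\CFD(X_1\sharp Y)\to D_2$ such that $\psi_{-X_1}\circ F_Q=F_{Q'}$. Hence $\Theta[\psi\circ j]=F_{Q'}[x]$. Since $F_{Q'}$ is onto, so is $\Theta$.
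\end{proof}

The two theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J=K_2\sharp-K_1$, so that $Y=S^3_0(J)$ and $w_2=F_{W_0}$. By Lemmas~\ref{lem:natural} and~\ref{lem:unit}, every morphism $g:D_1\to D_2$ satisfies
\[
\iota(\Theta[g])=\Theta[\bar g],\qquad F_{W_0}(\Theta[g])=\lambda(g).
\]
By Lemma~\ref{lem:eval}, $\Theta$ therefore restricts to a bijection from homotopy classes of $\iota$-local morphisms $D_1\to D_2$ to invariant classes $x\in\HF(S^3_0(J))$ with $F_{W_0}(x)=1$.

By Proposition~\ref{prop:zero}, an $\iota$-local morphism $D_1\to D_2$ thus exists if and only if $J$ has a local class. Exchanging $K_1$ and $K_2$, an $\iota$-local morphism $D_2\to D_1$ exists if and only if $-J=K_1\sharp-K_2$ has a local class. Lemma~\ref{lem:local} now shows that (1) and (2) are equivalent. The last assertion holds because $\iota_1$ and $\iota_2$ were arbitrary and do not appear in (1).
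\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Let $N$ be the exterior of $P$ in the solid torus, so that $X_i'=N\cup X_i$ is the exterior of $P(K_i)$. Put $M=-X_1'\cup N$. Then $M\cup X_i$ is the zero-surgery on $P(K_i)\sharp-P(K_1)$. Surgery on the pushed-in meridian of $-X_1'$ turns $M$ into $T_\infty\cup N=T_\infty$, and the resulting maps $w_i$ are the maps $F_{W_0}$ of these two knots.

Lemma~\ref{lem:unit}, applied to $P(K_1)$, gives an invariant class $e'\in\HF(M\cup X_1)$ with $w_1(e')=1$. Theorem~\ref{thm:main} gives an $\iota$-local morphism $g:D_1\to D_2$. By Lemma~\ref{lem:natural}, the class $g_M(e')$ is invariant and $w_2(g_M(e'))=1$. So $P(K_2)\sharp-P(K_1)$ has a local class by Proposition~\ref{prop:zero}. By symmetry, so does $P(K_1)\sharp-P(K_2)$, and Lemma~\ref{lem:local} finishes the proof.
\end{proof}

\end{document}
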